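\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Exponential embeddings of incidence strata with complex multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spink and Tseng placed the $k$-part incidence strata of an affine variety in a finite-type family over the space of complex multiplicities. The number of coordinates needed is governed by a constant $N_k$, which they conjectured to be $2^k-1$ and bounded by roughly $2^{k^2}k!^k$. We prove $2^k-1\le N_k=O(3.64^k)$, so that $N_k$ grows exponentially.

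We also prove the conjecture for $k=4$, the first open case, using equivariant classes on the Hilbert scheme of $16$ points in $\A^4$. The conjecture remains open for $k\ge5$.
\end{abstract}
\maketitle

\section{Introduction}
\noindent For positive integers $P=(m_1,\ldots,m_k)$ with sum $d$, the polynomials
$$(z-x_1)^{m_1}\cdots(z-x_k)^{m_k}$$
form a closed subvariety $\Delta^k_P(\A^1)\subset\operatorname{Sym}^d\A^1$, called an \emph{incidence stratum}. Its coordinate ring is generated by the weighted power sums
$$p_j=m_1x_1^j+\ldots+m_kx_k^j\qquad(j\ge1).$$
This description allows complex weights. Put $[k]=\{1,\ldots,k\}$ and $m_S=\sum_{i\in S}m_i$, and let $(\C^k)^\circ$ be the set of weights with $m_S\neq0$ for all nonempty $S\subset[k]$. For such weights finitely many $p_j$ generate all the others. This is due to Sergeev and Veselov \cite{SV04} for two distinct weights, and to Brookner, Corwin, Etingof and Sam \cite[Proposition 2.6]{BCES} in general. Spink and Tseng \cite[Theorem 1.3]{ST} extended the construction to every affine variety $X$, obtaining a functorial finite-type family $\Delta^k(X)\to(\C^k)^\circ$ of incidence strata.

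The subject of this paper is how many generators are needed. The following example shows the mechanism that we will use.

\begin{exmp}\label{ex}
For $P=(a,b)$ we have
$$p_1^4-2(a+b)p_1^2p_2+(a^2-ab+b^2)p_2^2+4ab\,p_1p_3-ab(a+b)p_4=0,$$
so $p_4$ is redundant. Replacing every $p_j$ by $t$ turns the left side into $t(t-a)(t-b)(t-a-b)$. Thus the degree of the relation is the number of subset sums of $P$.
\end{exmp}

\subsection{Statement of Results}
Let $\mathcal O=\C[m_1,\ldots,m_k][m_S^{-1}:S\ne\emptyset]$ be the coordinate ring of $(\C^k)^\circ$. Let $N_k$ be the least $N$ such that $p_1,\ldots,p_N$ generate $\mathcal O[p_1,p_2,\ldots]$ over $\mathcal O$. For fixed $P\in(\C^k)^\circ$, define $N_k(P)$ in the same way over $\C$. This is the smallest dimension of an affine space containing $\Delta^k_P(\A^1)$ \cite[Section 5]{ST}. Conjecture 1.11 of \cite{ST} asserts that the three numbers
\begin{equation}\label{three}
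\max_{P\in\mathbb N^k}N_k(P)\ \le\ \max_{P\in(\C^k)^\circ}N_k(P)\ \le\ N_k
\end{equation}
all equal $2^k-1$. The generic value of $N_k(P)$ was already asked for in \cite[Remark 2.7(2)]{BCES}.

Spink and Tseng checked the conjecture for $k\le3$ and found $N_4((1,2,4,8))=15$, using computer algebra \cite[Theorem 1.12]{ST}. Their general upper bounds are approximately $k!^k$ for $N_k(P)$ and $2^{k^2}k!^k$ for $N_k$ \cite[Section 6]{ST}. We know of no later improvement. (Applying Cayley--Hamilton to the system of parameters $p_1,\ldots,p_k$ of \cite{BCES} gives $k\cdot k!$, which is still superexponential.)

\subsubsection{Exponential bounds for incidence strata}

\begin{thm}\label{mainthm}
Let $\gamma=2\cdot3^{\log_4(17/8)}<3.64$. For every $k\ge1$,
$$2^k-1\le N_k\le105\,k^2\gamma^k.$$
For every $P\in(\C^k)^\circ$,
$$\#\{m_S: S\subset[k]\}-1\le N_k(P)\le9\,k^3(2\sqrt3)^k.$$
Moreover $N_k((1,2,\ldots,2^{k-1}))=2^k-1$ for every $k$.
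\end{thm}

In particular all three numbers in \eqref{three} are $2^{\Theta(k)}$. Polarization, as in \cite[Section 5]{ST}, turns this into an effective form of the main theorem of \cite{ST} and of its $r$-colored version.

\begin{cor}\label{maincor}
Let $X\subset\A^n$ be a closed subvariety and $N=\lfloor105k^2\gamma^k\rfloor$. The weighted sums of the monomials of degrees $1,\ldots,N$ give closed embeddings
$$\Delta^k(X)\hookrightarrow(\C^k)^\circ\times\A^{\binom{N+n}{n}-1},\qquad
\Delta^{k,r}(X)\hookrightarrow((\C^r)^k)^\circ\times\A^{r\left(\binom{N+n}{n}-1\right)}.$$
\end{cor}

The upper bounds come from expanding functions near the loci where points collide, as in the method of formal neighborhoods of \cite{BCES}. We cancel $p_n$ against products of lower power sums along these loci, one dimension at a time. Each step costs only a bounded factor in the order of vanishing.

\subsubsection{The conjecture for four points}

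\begin{thm}\label{fourthm}
Let $k\le4$ and $n=2^k$. There is a polynomial $F\in\mathbb Q[m_1,\ldots,m_k][T_1,\ldots,T_n]$, homogeneous of degree $n$ when $\deg T_j=j$, such that
$$F(p_1,\ldots,p_n)=0\qquad\text{and}\qquad F(t,\ldots,t)=\prod_{S\subset[k]}(t-m_S).$$
Consequently the three numbers in \eqref{three} equal $2^k-1$ for $k\le4$. In particular $N_4=15$.
\end{thm}

The proof uses no computer calculation. For $k=2$ the polynomial $F$ is that of Example \ref{ex}, a Jack polynomial of shape $(2,2)$. Jack polynomials give the relations among power sums with two distinct weights \cite{SV05}, and they are classes of torus fixed points on the Hilbert scheme of the plane \cite{Nak,LQW}. These two facts suggested our construction, which uses the Hilbert scheme of $\A^k$.

\begin{rmk}
We do not prove the full conjecture. For $k\ge5$ there remains a gap between the bases $2$ and $\gamma$. Remark \ref{five} explains where the proof of Theorem \ref{fourthm} stops.
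\end{rmk}

\section{The constant $N_k$ and subset sums}\label{basic}
In Sections \ref{basic}--\ref{interp}, the ring $R$ is either $\mathcal O$, or $\C$ with the weights specialized to a point $P\in(\C^k)^\circ$. We put
$$A=R[p_1,p_2,\ldots]\subset B=R[x_1,\ldots,x_k],$$
and let $A_+\subset A$ be the ideal generated by the $p_j$. We call the elements of $A_+^2$ \emph{decomposable}. By homogeneity, $p_n$ is decomposable exactly when it is a polynomial in $p_1,\ldots,p_{n-1}$. The next lemma is contained in \cite[Section 5]{ST}.

\begin{lem}\label{stab}
If $p_n$ is decomposable, then $p_1,\ldots,p_{n-1}$ generate $A$.
\end{lem}
\begin{proof}
The derivation $\sum x_i^2\partial/\partial x_i$ sends $p_j$ to $jp_{j+1}$. It therefore preserves $A_+^2$, and $p_{n+1},p_{n+2},\ldots$ are decomposable.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{mainthm}]
Let $n=N_k(P)+1$ and write $p_n=g(p_1,\ldots,p_{n-1})$, where the monomials of $g$ have between $2$ and $n$ factors. The polynomial $t-g(t,\ldots,t)$ is nonzero and has degree at most $n$. Setting $x_i=1$ for $i\in S$ and $x_i=0$ otherwise makes every $p_j$ equal to $m_S$. So this polynomial vanishes at every subset sum, and $n\ge\#\{m_S\}$.

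For $P=(1,2,\ldots,2^{k-1})$ there are $2^k$ subset sums. On the other hand, the $p_j$ are then ordinary power sums of $2^k-1$ numbers, so $N_k(P)\le2^k-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}, assuming Theorem \ref{mainthm}]
The coordinate ring of $\Delta^k(X)$ is generated over $\mathcal O$ by the functions $\sum m_ia(v_i)$ of $(v_1,\ldots,v_k)\in X^k$, where $a$ is a monomial \cite[Sections 2.2 and 9.1]{ST}. For $j>N$, take an expression of $p_j$ in lower power sums and substitute $x_i=\lambda(v_i)$, where $\lambda$ is a linear form with indeterminate coefficients. Comparing coefficients expresses the generators with $\deg a=j$ in terms of those of lower degree.

In the colored case the weights $\overline m_i$ lie in $\C^r$. The base is covered by affine open sets on which some basis of linear forms on $\C^r$ takes nonzero values at all the nonempty subset sums. Over such an open set, we apply the uncolored argument to each of these $r$ forms.
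\end{proof}

\section{Cancellation along collisions of points}\label{cancel}

\begin{defn}
For $0\le l\le k$, an \emph{$l$-collision} is a map $\sigma:[k]\to\{0,\ldots,l\}$ whose image contains $1,\ldots,l$. Its fibers are called \emph{blocks}. Let $I_\sigma\subset B$ be the ideal generated by the $x_i-x_j$ with $\sigma(i)=\sigma(j)$ and the $x_i$ with $\sigma(i)=0$. We say that $\phi\in B$ has \emph{order at least $r$ at level $l$} if $\phi\in I_\sigma^r$ for every $l$-collision $\sigma$.
\end{defn}

The element $p_n$ has order at least $n$ at level $0$. An element of positive order at level $k$ is zero.

For $l\ge1$ and $0\le\alpha\le l$, let
$$\tau_\alpha=(m_{\sigma^{-1}(\alpha)})_\sigma\in\prod_\sigma R,$$
the product being taken over all $l$-collisions, and put $D_l=R[\tau_1,\ldots,\tau_l]$. For $\alpha\ge1$, the element $\tau_\alpha$ is a root of $\prod_{S\ne\emptyset}(t-m_S)$, whose constant term is a unit. Hence $\tau_\alpha$ is a unit of $D_l$. Let $d_l$ be the least integer such that the monomials in $\tau_1,\ldots,\tau_l$ of degree at most $d_l$ span $D_l$ over $R$. The same monic equation gives
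\begin{equation}\label{trivial}
d_l\le l\,2^k.
\end{equation}
Finally, let $A^{\le E}$ be the $R$-span of the products of at most $E$ power sums. The goal of this section is the following.

\begin{prop}\label{step}
Let $1\le l\le k$, let $r\ge1$, and let
$$\rho\ge3r+d_l+\min(E,r).$$
Suppose that $\phi\in A^{\le E}$ has order at least $\rho$ at level $l-1$. Then there is a decomposable $\phi'\in A^{\le E+d_l+l+1}$ such that $\phi-\phi'$ has order at least $r$ at level $l$.
\end{prop}

Take variables $y_1,\ldots,y_l$, and set
$$y_0=0,\qquad Q(z)=\prod_{\alpha=0}^l(z-y_\alpha),\qquad\Pi=\prod_{0\le\alpha<\beta\le l}(y_\beta-y_\alpha).$$
We need Hermite's interpolation formula, with control of its denominators. For $0\le\alpha\le l$ and $0\le a\le b$, define
$$g_{\alpha,a,b}(z)=Q(z)^b\Res_{\zeta=y_\alpha}\frac{(\zeta-y_\alpha)^a}{Q(\zeta)^{b+1}}\cdot\frac{Q(\zeta)-Q(z)}{\zeta-z}\,d\zeta\ \in\ \C[y,\Pi^{-1}][z].$$

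\begin{lem}\label{hermite}
These polynomials have the following properties.
\begin{enumerate}
\item $\Pi^{2b-a+1}g_{\alpha,a,b}\in Q^b\,\C[y,z]$.
\item For $a<r$, the sum $\sum_{b=a}^{r-1}g_{\alpha,a,b}$ is congruent to $(z-y_\alpha)^a$ modulo $(z-y_\alpha)^r$, and to $0$ modulo $(z-y_\beta)^r$ for $\beta\ne\alpha$.
\item $g_{\alpha,a,b}(0)=0$ if $(\alpha,a)\ne(0,0)$.
\end{enumerate}
\end{lem}
\begin{proof}
The residue is the Taylor coefficient of order $b-a$, at $\zeta=y_\alpha$, of a polynomial divided by $\prod_{\beta\ne\alpha}(\zeta-y_\beta)^{b+1}$. This gives (1).

The same residue vanishes when $b<a$. Summing a geometric series, we find that the sum in (2) is
$$\frac1{2\pi i}\oint\frac{(\zeta-y_\alpha)^a}{\zeta-z}\left(1-\frac{Q(z)^r}{Q(\zeta)^r}\right)d\zeta,$$
taken over a small circle about $y_\alpha$. Up to $Q(z)^r$ times a holomorphic function, this equals $(z-y_\alpha)^a$ inside the circle and $0$ outside. This proves (2).

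Part (3) follows from $Q(0)=0$ if $b\ge1$, and from (2) with $r=1$ if $b=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
\emph{Step 1: expanding $\phi$ at level $l$.}
Let $C=\prod_\sigma R[u_1,\ldots,u_k]$, where $\sigma$ runs over the $l$-collisions. Substituting $x_i=y_{\sigma(i)}+u_i$ in the factor indexed by $\sigma$ defines a homomorphism $B\to C[y]$, written $\phi\mapsto\widehat\phi$. Put
$$\mu_{\alpha,a}=\Big(\sum_{\sigma(i)=\alpha}m_iu_i^a\Big)_\sigma\in C,$$
so that $\mu_{\alpha,0}=\tau_\alpha$. Then
$$\widehat p_j=\sum_{\alpha,a}\binom ja\,y_\alpha^{j-a}\mu_{\alpha,a},$$
and $\mu_{0,0}$ does not occur here because $y_0=0$.

Let $C_w$ be the $D_l$-span of the products $\mu_{\alpha_1,a_1}\cdots\mu_{\alpha_q,a_q}$ with all $a_i\ge1$, with $\sum a_i=w$, and with $q\le E$. Since $\phi\in A^{\le E}$, the part $\widehat\phi_w$ of $\widehat\phi$ of degree $w$ in $u$ lies in $C_w\otimes_\C\C[y]$.

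Fix $\alpha<\beta$. Merging block $\beta$ of $\sigma$ into block $\alpha$ and renumbering gives an $(l-1)$-collision. The hypothesis on $\phi$ therefore places each component of $\widehat\phi$ in $(u_1,\ldots,u_k,y_\beta-y_\alpha)^\rho$. So for $w<r$, the element $\widehat\phi_w$ is divisible by $(y_\beta-y_\alpha)^{\rho-w}$ in $C[y]$. Expanding in a $\C$-basis of $C$ that extends one of $C_w$, we conclude that
$$\widehat\phi_w\in\Pi^{\rho-w}\,C_w\otimes_\C\C[y].$$

Now divide by the unit $\tau_1^2\tau_2\cdots\tau_l$, write the coefficients from $D_l$ as polynomials of degree at most $d_l$ in $\tau_1,\ldots,\tau_l$, and multiply back by $\tau_1$. This produces a polynomial $\Theta(y,M)$ over $R$, in $y$ and in new variables $M_{\alpha,a}$ with $(\alpha,a)\ne(0,0)$, such that
\begin{equation}\label{theta}
\tau_1\cdots\tau_l\,\Theta(y,\mu)=\sum_{w<r}\widehat\phi_w.
\end{equation}
Moreover $\Theta$ is a sum of terms
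\begin{equation}\label{term}
\Pi^{\rho-w}h(y)\,M_{\alpha_1,a_1}\cdots M_{\alpha_q,a_q}
\end{equation}
with $h\in R[y]$, $w=\sum a_i<r$ and $1\le q\le1+d_l+\min(E,r)$.

\emph{Step 2: constructing $\phi'$.}
Put $G_{\alpha,a,b}=\sum_im_i\,g_{\alpha,a,b}(x_i)$. By Lemma \ref{hermite}, if $(\alpha,a)\neq(0,0)$ then $\Pi^{2b-a+1}G_{\alpha,a,b}$ is a $\C[y]$-linear combination of $p_1,p_2,\ldots$. Define $\Psi$ from $\Theta$ by replacing the product of $M$'s in each term \eqref{term} with
$$\sum_{\substack{b_i\ge a_i\\ b_1+\ldots+b_q<r}}G_{\alpha_1,a_1,b_1}\cdots G_{\alpha_q,a_q,b_q}.$$
After clearing the denominators of such a product, the remaining exponent of $\Pi$ is
$$\rho-w-\sum_i(2b_i-a_i+1)\ \ge\ \rho-2(r-1)-q\ \ge\ r.$$
Hence $\Psi$ is $\Pi^r$ times an $R[y]$-linear combination of products of power sums, each having between $1$ and $1+d_l+E$ factors. Set
\begin{equation}\label{phiprime}
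\phi'=\frac1{l!}\sum_{i_1,\ldots,i_l\in[k]}m_{i_1}\cdots m_{i_l}\,\Psi\big|_{y_1=x_{i_1},\ldots,y_l=x_{i_l}}.
\end{equation}
The summation replaces each monomial $y_1^{j_1}\cdots y_l^{j_l}$ by $p_{j_1}\cdots p_{j_l}$. All the $j_\alpha$ are positive, since $y_1\cdots y_l$ divides $\Pi$. Thus $\phi'$ is decomposable and lies in $A^{\le E+d_l+l+1}$.

\emph{Step 3: comparing $\phi$ and $\phi'$.}
Fix an $l$-collision $\sigma$, and consider a tuple $(i_1,\ldots,i_l)$ in \eqref{phiprime}. If $\sigma(i_1),\ldots,\sigma(i_l)$ is not a permutation of $1,\ldots,l$, then $\Pi$ specializes to an element of $I_\sigma$. The corresponding summand then lies in $I_\sigma^r$.

Otherwise we call the tuple \emph{good}. Renumbering the blocks changes neither $I_\sigma$ nor the unit $\tau=\prod_{\alpha\ge1}m_{\sigma^{-1}(\alpha)}$ of $R$, so we may assume $\sigma(i_\alpha)=\alpha$. Specialize
$$y_\alpha=x_{i_\alpha},\qquad u_i=x_i-y_{\sigma(i)}.$$
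This sends the $\sigma$-component of $\widehat\phi$ back to $\phi$. The ring $B$ is a polynomial ring over $R$ in the $y_\alpha$ and the nonzero $u_i$, and the latter generate $I_\sigma$. In particular $\Pi$ is a nonzerodivisor modulo $I_\sigma^r$, and we may check congruences in $B[\Pi^{-1}]$.

Since $Q(x_i)\in I_\sigma$ for every $i$, Lemma \ref{hermite} gives
$$G_{\alpha,a,b}\in I_\sigma^b,\qquad\sum_{b=a}^{r-1}G_{\alpha,a,b}\equiv\mu_{\alpha,a}\pmod{I_\sigma^r}.$$
The products omitted in the definition of $\Psi$ therefore lie in $I_\sigma^r$, and $\Psi\equiv\Theta(y,\mu)$. By \eqref{theta}, we get $\Psi\equiv\phi/\tau$ modulo $I_\sigma^r$ for every good tuple. The sum of $m_{i_1}\cdots m_{i_l}$ over the good tuples is $l!\,\tau$. Hence $\phi'\equiv\phi$ modulo $I_\sigma^r$.
\end{proof}

\section{Interpolation on the weights of the blocks}\label{interp}
In this section we bound $d_l$ and finish the proof of Theorem \ref{mainthm}. The point is that $d_l$ is much smaller than $2^k$ when $l$ is close to $k$. Write $j=k-l$. Every $l$-collision satisfies
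\begin{equation}\label{excess}
|\sigma^{-1}(0)|+\sum_{\alpha\ge1}\big(|\sigma^{-1}(\alpha)|-1\big)=j.
\end{equation}

\begin{lem}\label{family}
If $R=\mathcal O$, then $d_l\le16(k+1)(17/16)^k\,4^{k-l}$.
\end{lem}
\begin{proof}
Let $f(t)=\prod_{|S|\le j/2+1}(t-m_S)$. Its degree $b$ satisfies
$$b\le16^{j/2+1}\sum_i\binom ki16^{-i}=16\cdot4^j(17/16)^k.$$
By \eqref{excess}, of any two blocks one has at most $j/2+1$ elements. So $f(\tau_\alpha)f(\tau_\beta)=0$ for $0\le\alpha<\beta\le l$, where $\tau_0=m_{[k]}-\tau_1-\ldots-\tau_l$. The leading forms of these relations in $\C[t_1,\ldots,t_l]$ are $t_\alpha^bt_\beta^b$, where $t_0=-t_1-\ldots-t_l$.

A monomial of degree at least $(l+1)b$ can be written as $t_\alpha^bM$ with $\deg M\ge lb$. Rewrite $M$ in the $l$ variables $t_\beta$ with $0\le\beta\le l$ and $\beta\ne\alpha$. Each resulting monomial is divisible by some $t_\beta^b$. Thus the original monomial lies in the ideal of the leading forms, and its value at $\tau$ can be expressed in lower degree. Hence $d_l<(l+1)b$.
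\end{proof}

\begin{lem}\label{fiber}
If $R=\C$, then $d_l\le2k^2\,4^{k-l}$.
\end{lem}
\begin{proof}
Here $D_l$ is the ring of functions on the finite set $Y\subset\C^l$ of points $(m_{\sigma^{-1}(1)},\ldots,m_{\sigma^{-1}(l)})$. Fix $t\in Y$, coming from $\sigma$. Let $J$ be the set of $\alpha\ge1$ whose block is a singleton, and let $U$ be the union of all the other blocks, including block $0$. By \eqref{excess}, $|U|\le2j$. So $\Sigma=\{m_S:S\subset U\}$ has at most $4^j$ elements.

We claim that if $t'\in Y$ agrees with $t$ on $J$, then its other coordinates lie in $\Sigma$. Let $t'$ come from $\sigma'$. Suppose that $\alpha\in J$, that $\sigma^{-1}(\alpha)=\{i\}$, and that $S=\sigma'^{-1}(\alpha)\ne\{i\}$. Since $m_S=m_i$ and nonempty subset sums are nonzero, $i\notin S$. We may therefore exchange $S$ with $i$ in $\sigma'$ without changing $t'$. Doing this for each $\alpha\in J$ in turn makes $\sigma'$ and $\sigma$ have the same blocks over $J$, which proves the claim.

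Put $\Omega=\{m_1,\ldots,m_k\}$ and $K(t)=\{\alpha:t_\alpha\in\Omega\}$, so that $J\subset K(t)$. Consider
$$h_t=\prod_{\alpha=1}^l\ \prod_{v\in\Omega\setminus\{t_\alpha\}}(\tau_\alpha-v)\cdot\prod_{\alpha\in[l]\setminus J}\ \prod_{v\in\Sigma\setminus\{t_\alpha\}}(\tau_\alpha-v).$$
Its degree is at most $lk+l4^j\le2k^24^j$, and $h_t(t)\ne0$. If $h_t(t')\ne0$, then the first product shows that $K(t')\subset K(t)$ and that $t'$ agrees with $t$ on $K(t')$. If moreover $K(t')=K(t)$, then the claim and the second product force $t'=t$. So the matrix $(h_t(t'))$ is triangular with nonzero diagonal when $Y$ is ordered by $|K(t)|$. The $h_t$ thus form a basis of $D_l$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{mainthm}]
Let $E=3k^22^k$. By \eqref{trivial}, we have $1+\sum_{l=1}^k(d_l+l+1)\le E$. Define
$$r_k=1,\qquad r_{l-1}=3r_l+d_l+\min(E,r_l).$$
Start with $\phi=p_{r_0}$, and apply Proposition \ref{step} for $l=1,\ldots,k$, each time replacing $\phi$ by $\phi-\phi'$. All these elements lie in $A^{\le E}$. After step $l$ the remainder has order at least $r_l$ at level $l$, so after step $k$ it is zero. Hence $p_{r_0}$ is decomposable. By Lemma \ref{stab}, it remains to bound $r_0$.

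Suppose that $d_l\le c\,4^{k-l}$ for all $l$. Then
$$r_{l-1}\le4r_l+c\,4^{k-l}\qquad\text{and}\qquad r_{l-1}\le3r_l+4k^22^k.$$
Use the first inequality for $l>h$ and the second for $l\le h$. For any $0\le h\le k$ this gives
$$r_0\le3^h\left((1+kc)4^{k-h}+2k^22^k\right).$$

If $R=\mathcal O$, take $c$ from Lemma \ref{family} and $h=\lceil k\log_4(17/8)\rceil$. Then $(17/16)^k4^{k-h}\le2^k$, so
$$r_0\le3\gamma^k\big(1+16k(k+1)+2k^2\big)\le105k^2\gamma^k.$$
If $R=\C$, take $c=2k^2$ from Lemma \ref{fiber} and $h=\lceil k/2\rceil$. Then
\[r_0\le\sqrt3\,(2\sqrt3)^k(1+2k^3+2k^2)\le9k^3(2\sqrt3)^k.\qedhere\]
\end{proof}

\section{A relation from the Hilbert scheme}
In this section $k\le4$ and $n=2^k$, and we prove Theorem \ref{fourthm}. Let $H$ be the open subscheme of $\operatorname{Hilb}^n(\A^k)$ parameterizing local complete intersections. These are unobstructed, so $H$ is smooth of dimension $nk$. Let $H^\circ\subset H$ be the locus of reduced subschemes, and let $\mathcal V$ be the rank $n$ bundle on $H$ with fiber $H^0(\mathcal O_Z)$ at $Z$. For $l\ge1$, define
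$$W_l=\{(Z,s_1,\ldots,s_l)\in\mathcal V^{\oplus l}: s_1\cdots s_l=0\}.$$
The relation $F$ will be assembled from the equivariant classes of the components of $W_l$.

\subsection{The components of $W_l$}
The \emph{socle degree} of a local Artinian algebra $(V,\mathfrak m)$ is the largest $\delta$ with $\mathfrak m^\delta\ne0$.

\begin{lem}\label{socle}
If $V$ has socle degree $\delta$, then $\{s_1\cdots s_l=0\}$ has codimension at least $\delta+1$ in $V^l$.
\end{lem}
\begin{proof}
In characteristic zero there is $z\in\mathfrak m$ with $z^\delta\ne0$. It generates a subalgebra $V'\cong\C[z]/(z^{\delta+1})$. The locus in question is a cone. It meets the linear space $V'^l$ in the union of the subspaces $\prod_iz^{a_i}V'$ with $\sum a_i=\delta+1$, each of codimension $\delta+1$ in $V'^l$. Every component of the cone passes through the origin, so it has codimension at least $\delta+1$.
\end{proof}

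\begin{lem}\label{strata}
Let $2\le\nu\le16$. The local complete intersections in $\A^k$ of length $\nu$ and socle degree $\delta$ that are supported at one point form a family of dimension at most $k\nu-(\nu-\delta)$.
\end{lem}
\begin{proof}
For a constructible family $\mathcal P$ of such subschemes supported at the origin, put $c=k\nu-k-\dim\mathcal P$. We must show $c\ge\nu-\delta$, and we may split $\mathcal P$ into finitely many pieces. Note that $\delta\ge1$.

\emph{Embedding dimension at most $2$.} The case $k=1$ is immediate. For $k\ge2$, each such subscheme is a graph over its image in some coordinate plane. The subschemes of length $\nu$ supported at the origin of $\A^2$ form a family of dimension $\nu-1$ \cite{Bri}. So $\dim\mathcal P\le(\nu-1)+(k-2)(\nu-1)$, and $c\ge\nu-1$.

For the other cases, consider the $k$-tuples $f$ of polynomials of degree at most $16$. Those cutting out a given member of $\mathcal P$ near the origin form a nonempty open subset of a linear space of codimension $k\nu$. Hence $c$ is the codimension, among the tuples with $f(0)=0$, of the set of $f$ that cut out a member of $\mathcal P$. The embedding dimension is the corank of $df(0)$.

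\emph{Embedding dimension $4$.} Here $k=4$ and $df(0)=0$, so $c\ge16\ge\nu$.

\emph{Embedding dimension $3$.} Corank $3$ is a condition of codimension $9$. The quadratic part of $f$ induces a quadratic map $\ker df(0)\to\operatorname{coker}df(0)$, that is, a triple $q$ of ternary quadrics. For fixed $df(0)$, this triple depends linearly and surjectively on the quadratic part. The associated graded ring of the subscheme is a quotient of $\C[z_1,z_2,z_3]/(q)$. Let $\eta$ be the Hilbert function of the latter ring.

If $q$ is a regular sequence, then $\nu\le8$ and $c\ge9$, as required.

Suppose that $q$ is not regular and that $\eta(3)\le2$. Then $c\ge10$. The quadrics are linearly independent, so $\eta(2)=3$. Macaulay's bound \cite[Theorem 4.2.10]{BH} gives $\eta(i)\le2$ for all $i\ge3$. Hence $\nu\le2\delta+3$, and $\nu-\delta\le(\nu+3)/2<10$.

Finally suppose $\eta(3)\ge3$. We claim that this condition has codimension at least $3$ in the $18$-dimensional space of triples. Linearly dependent triples have codimension $4$, and triples with a common linear factor have codimension $7$, so we exclude both. The condition says that $q$ has two linearly independent syzygies $\ell,\ell'$, each a triple of linear forms. If their cross product vanished, both would be multiples of one constant vector, and $q$ would be linearly dependent. So $\ell\times\ell'$ is nonzero and proportional to $q$ over the function field. As $q$ has no common factor, the ratio is a constant. The cross product is invariant under the action of $SL_2$ on the pair $(\ell,\ell')$, so these triples form a family of dimension at most $18-3$. This proves the claim, and $c\ge12$.

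If $\delta\ge4$, then $\nu-\delta\le12$. If $\delta\le3$, then $\nu\le1+3+6+1=11$, because a complete intersection has one-dimensional socle. In both cases $c\ge\nu-\delta$.
\end{proof}

\begin{prop}\label{dominate}
No irreducible component of $W_l$ lies over $H\setminus H^\circ$.
\end{prop}
\begin{proof}
Every component has codimension at most $n$ in $\mathcal V^{\oplus l}$, since $W_l$ is the zero locus of a section of a rank $n$ bundle. Stratify $H$ by the lengths $\nu_i$ and socle degrees of the connected components of $Z$, and consider the part of $W_l$ over one stratum. A reduced point of $Z$ contributes $1$ to its codimension. By Lemmas \ref{socle} and \ref{strata}, a connected component of length $\nu_i\ge2$ contributes at least $\nu_i+1$. So the part of $W_l$ over $H\setminus H^\circ$ has codimension greater than $n$.
\end{proof}

Over $H^\circ$ we can number the points of $Z$ \'etale locally, and regard $(s_1,\ldots,s_l)$ as an $l\times n$ matrix of values. Then $W_l$ is the union of the coordinate subspaces obtained by choosing one entry in each column and setting it to zero. For $a\in\mathbb Z_{\ge0}^l$ with $\sum a_i=n$, let $W_a\subset\mathcal V^{\oplus l}$ be the closure of the union of those subspaces for which $a_i$ entries are chosen in row $i$. By Proposition \ref{dominate}, $W_l=\bigcup_aW_a$ has pure codimension $n$.

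\subsection{Construction of the relation}
The torus $(\C^*)^k$ acts on $\A^k$, and fixes the point $Z_0\in H$ defined by $z_1^2=\ldots=z_k^2=0$. We name its characters so that the basis vector $\prod_{i\in S}z_i$ of $H^0(\mathcal O_{Z_0})$ has weight $-m_S$. Let $(\C^*)^l$ scale $s_1,\ldots,s_l$ with weights $t_1,\ldots,t_l$.

Each $W_a$ is invariant under both tori, so it has an equivariant Chow class \cite{EG}. Restricting this class to the fixed point $(Z_0,0,\ldots,0)$ gives a polynomial $w_a\in\mathbb Z[m_1,\ldots,m_k,t_1,\ldots,t_l]$. Put
$$\Phi_l(t;x)=\sum_aw_a\,x_1^{a_1}\cdots x_l^{a_l}.$$
This is invariant under simultaneous permutations of $t$ and $x$.

\begin{lem}\label{props}
The polynomials $\Phi_l$ satisfy the following identities.
\begin{enumerate}
\item $\Phi_{l+1}(t_1,\ldots,t_{l+1};x_1,\ldots,x_l,0)=\Phi_l(t_1,\ldots,t_l;x_1,\ldots,x_l)$.
\item $\Phi_{l+1}(t_1,\ldots,t_{l+1};x_1,\ldots,x_l,x_l)=\Phi_l(t_1,\ldots,t_{l-1},t_l+t_{l+1};x_1,\ldots,x_l)$.
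\item $\Phi_1(t;x)=x^n\prod_{S\subset[k]}(t-m_S)$.
\item $\Phi_k(m_1,\ldots,m_k;x_1,\ldots,x_k)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $W_{(a,0)}=W_a\times_H\mathcal V$. Part (3) holds because $W_{(n)}$ is the zero section of $\mathcal V$.

For (2), let $\pi:\mathcal V^{\oplus(l+1)}\to\mathcal V^{\oplus l}$ multiply the last two entries. It is equivariant when the last entry of the target is given weight $t_l+t_{l+1}$. The refined pullback $\pi^*[W_a]$ is supported on $\pi^{-1}(W_a)\subset W_{l+1}$, and $W_{l+1}$ has pure codimension $n$. So it is a linear combination of components of $W_{l+1}$. By Proposition \ref{dominate}, the coefficients can be computed over $H^\circ$. There $\pi$ multiplies two rows of the matrix entrywise, and we read off
$$\pi^*[W_a]=\sum_{b+c=a_l}[W_{(a_1,\ldots,a_{l-1},b,c)}].$$
Restricting to the fixed point gives (2).

For (4), take $l=k$ and restrict to the subtorus on which $t_i=m_i$. It fixes the point $(Z_0,z_1,\ldots,z_k)$. This point lies in the same vector space fiber as $(Z_0,0,\ldots,0)$, so any equivariant class has the same restriction to both points. Since $z_1\cdots z_k\ne0$ in $\mathcal O_{Z_0}$, the point $(Z_0,z_1,\ldots,z_k)$ lies on no $W_a$. Hence every $w_a$ vanishes at $t=m$.
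\end{proof}

\begin{proof}[Proof of Theorem \ref{fourthm}]
By Lemma \ref{props}(1), the polynomials $\Phi_l(1,\ldots,1;x)$ for varying $l$ define a symmetric function of degree $n$ with coefficients in $\mathbb Z[m_1,\ldots,m_k]$. Let $F$ be its expression in the ordinary power sums. We claim that
\begin{equation}\label{universal}
\Phi_l(t;x)=F\Big(\sum t_ix_i,\ \sum t_ix_i^2,\ \ldots,\ \sum t_ix_i^n\Big).
\end{equation}
For positive integers $t_i$, this follows by repeating $x_i$ exactly $t_i$ times and applying Lemma \ref{props}(2). Both sides are polynomial in $t$, so it holds in general.

Combining \eqref{universal} with parts (4) and (3) of Lemma \ref{props} gives the two identities of the theorem. The only monomial of $F$ with one factor is $T_n$. Its coefficient is therefore the coefficient of $t$ in $F(t,\ldots,t)$, namely $\prod_{S\ne\emptyset}(-m_S)$. This is a unit of $\mathcal O$, so $p_n$ is decomposable, and $N_k\le2^k-1$ by Lemma \ref{stab}. The weights $(1,2,\ldots,2^{k-1})$ give the matching lower bound for the smallest number in \eqref{three}.
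\end{proof}

\begin{rmk}\label{five}
The hypothesis $k\le4$ was used only to prove Proposition \ref{dominate}, and that proposition is false for $k=5$. Complete intersections of five quadrics supported at a point have codimension $25$ in $H$, and their socle degree is $5$. Any six elements of the maximal ideal then have product zero. This gives a subvariety of $W_6$ of codimension $31<32$. Extending the argument would require accounting for such excess components in Lemma \ref{props}(2).
\end{rmk}

\end{document}
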